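# Electroweak Sudakov logarithms in gauge boson production beyond leading power

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sudakov logarithms of transverse and longitudinal gauge boson amplitudes have been summed at leading power in $M/Q$. We go on to the amplitudes of order $M/Q$, such as $f\bar f\to W_TW_L$, in a spontaneously broken $SU(2)$ theory. For any number of legs, we compute the leading two-loop logarithm in terms of tree amplitudes, and find that soft Higgs exchange spoils exponentiation. When the vacuum expectation value enters only at the hard vertex, we sum the double logarithms to all orders, again for any number of legs.

## 1. Introduction

At energies $Q$ far above the gauge boson mass $M$, each order in the weak coupling brings two powers of $\mathsf L=\ln(Q^2/M^2)$. Chiu, Fuhrer, Hoang, Kelley and Manohar [1] summed these logarithms for the form factors of transverse and of longitudinal $W$ bosons, using soft-collinear effective theory. They neglect power corrections. So do the extension to general processes [2], the two-loop calculations [3, 4, 5] and their recent automation [6].

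An amplitude for one transverse and one longitudinal boson vanishes in that approximation. It starts at order $M/Q$, where the standard formulae do not apply. The same problem is common for higher-dimensional operators [7].

The closest earlier work is by Ciafaloni, Ciafaloni and Comelli [8]. They summed soft boson exchange between two fermions in an Abelian model and found form factors that can grow exponentially. Non-Sudakov double logarithms at subleading power are also known to arise from soft fermions [9, 10]. Here they arise from a soft Higgs field.

We obtain two results. Equation (14) gives the two-loop leading logarithm of every amplitude of order $M/Q$, and follows from an explicit evaluation of graphs. Equation (22) sums all orders for a class of amplitudes with any number of legs. It rests on Gribov's factorization of the softest boson [11, 12], as does the leading-power summation of Ref. [13].

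## 2. Exponentiation

As in Ref. [1], the theory is $SU(2)$ broken by a Higgs doublet, with $M_h\sim M$ and massless fermions without Yukawa couplings. There are $n$ outgoing legs, with all $|2p_i\cdot p_j|\sim Q^2$. We write

$$
\bar\alpha=\frac{g^2}{16\pi^2},\qquad z=\bar\alpha\,\mathsf L^2 ,
$$

and keep the terms $z^k$, called $\mathrm{LL_F}$ in Ref. [1]. Phases and ratios of invariants do not matter at this accuracy, so all invariants may be taken spacelike.

Leg $j$ has generators $T_j^a$ and Casimir $C_j$, and $C=\sum_jC_j$. Longitudinal bosons and the Higgs count as doublets. At leading power the Born amplitude is multiplied by $e^{-Cz/2}$.

The center of $SU(2)$ reverses the sign of every doublet, including the vacuum expectation value $v$. An amplitude with an odd number of doublet legs is therefore odd in $v$, and we study its term linear in $v$. This term is an invariant tensor with one extra doublet index $s$, which is contracted with $v$. Hence $T_s+\sum_jT_j=0$. We define

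$$
t_j=T_s\cdot T_j,\qquad \sum_jt_j=-C_s,\qquad S=\sum_{i<j}T_i\cdot T_j=\tfrac12(C_s-C).\tag{1}
$$

The $t_j$ are matrices, and in general they do not commute. We keep $C_s=3/4$ as a symbol, because the derivations apply to other gauge groups too.

## 3. Effective theory at order $M/Q$

A loop gives two logarithms only if its momentum is soft as well as collinear. We therefore need the couplings of the energetic lines to a soft gauge field and a soft scalar field $\Phi$, which includes $v$. We use $D=\partial+igA^aT^a$.

In background Feynman gauge the energetic lines have the following couplings.

- The covariant kinetic terms give the leading-power eikonal vertex. For emission of momentum $l$ it is

$$
gT_j^a\,\frac{2p_j^\mu}{l^2+2p_j\cdot l}.\tag{2}
$$

- A mixing term proportional to $gA^{a\mu}\,\phi\,T^aD_\mu\Phi$ converts an energetic scalar $\phi$ into an energetic gauge boson, or the reverse. It is of order $M/Q$.
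- The hard vertex can contain $\Phi(0)$, also at order $M/Q$.
- All other vertices are power suppressed and are either even in $\Phi$ or of higher order. They cannot contribute at first order to an odd amplitude.

The tree amplitude with a soft scalar of momentum $K$ is thus

$$
\mathcal B+\sum_jR_j(K),\qquad R_j(K)=\frac{\beta_j\cdot K}{p_j\cdot K},\qquad \beta_j\cdot p_j=0 .\tag{3}
$$

We call $\mathcal B$ the contact term and $R_j$ the conversion terms. The vector $\beta_j$ is proportional to the leading-power amplitude with the other particle on leg $j$, and it vanishes for fermions. Between the hard vertex and the conversion, leg $j$ carries the charge $T_j+T_s$. The gauge field in $D_\mu\Phi$ gives a vertex which emits one boson and sets $\Phi=v$,

$$
-gT_s^a\,\frac{2\beta_j^\mu}{l^2+2p_j\cdot l}.\tag{4}
$$

Adding a multiple of $p_j$ to $\beta_j$ adds a total derivative along leg $j$. The endpoint at the origin shifts $\mathcal B$, and the endpoint at infinity is a leading-power amplitude.

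A longitudinal polarization vector is $p/M-M\eta/(p\cdot\eta)$, where the null vector $\eta$ fixes the spin axis. The first part gives the Goldstone boson amplitude. The second is an endpoint term of the kind just described, and is absorbed by imposing $\beta_j\cdot\eta_j=0$. Transverse bosons obey this condition automatically.

With this choice, $\mathcal B$ is the Born amplitude for spin axes $\eta_j$. This link between soft scalars and spin axes was noticed for $\mathcal N=4$ amplitudes in Ref. [14]. Our formulae involve only $\mathcal B$ and

$$
R_{ji}\equiv R_j(p_i)=\mathcal B\big|_{\eta_j=p_i}-\mathcal B,\qquad i\ne j .\tag{5}
$$

At one loop, a boson exchanged between legs $i$ and $j$ has the Sudakov measure $2\bar\alpha\,T_i\cdot T_j\,dX\,dY$. Here $X=\ln(Q^2/|2p_j\cdot l|)$ and $Y=\ln(Q^2/|2p_i\cdot l|)$, with $X,Y>0$ and $X+Y<\mathsf L$. If the boson ends on the vertex (4), then $T_i\cdot T_j$ is replaced by $-t_iR_{ji}$. The one-loop correction is therefore

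$$
z\Big(S\,\mathcal B-\sum_{i\neq j}t_iR_{ji}\Big),\tag{6}
$$

where the sum runs over both $i$ and $j$.

## 4. Wilson lines at two loops

The soft fields are quantized in 't Hooft–Feynman gauge. A soft scalar then does not mix with a single gauge boson, but it can end on the $hWW$ vertex $ig^2\{T^a,T^b\}v\,g_{\mu\nu}$. All other two-loop graphs with soft scalars contain a tadpole or a bubble subgraph. Like the self-energy graphs, they give at most $\mathsf L^3$.

### 4.1 Integrals

We combine each boson propagator with its eikonal denominator,

$$
\frac1{(l^2-M^2)(l^2+2p_j\cdot l)}=\int_0^1\frac{d\xi}{[k^2-(1-\xi)M^2]^2},\qquad l=k-\xi p_j .\tag{7}
$$

When three soft lines meet at a vertex, this leaves a sunrise integral with external momentum $P=\sum\xi p$. Its leading logarithm arises when $P$ flows through one line. Each of the other two lines then gives $i\rho/16\pi^2$, with $\rho=\ln(|P^2|/M^2)>0$. In units of $(16\pi^2)^{-2}$, the sunrise equals

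$$
-\frac{\rho^2}{P^2}\quad\text{(two squared propagators)},\qquad -\frac{3\rho^2}{P^4}\quad\text{(three squared propagators)}.\tag{8}
$$

We also need

$$
\int_{\xi\xi'>M^2/Q^2}\frac{d\xi}{\xi}\frac{d\xi'}{\xi'}\,\ln^2\frac{\xi\xi'Q^2}{M^2}=\frac{\mathsf L^4}{12},\tag{9}
$$

half of which comes from $\xi>\xi'$.

### 4.2 Contact term

Graphs with $\Phi(0)=v$ contain the same integrals as at leading power.

For a given pair of legs, the crossed ladder has the non-Abelian part $\frac16C_AT_i\cdot T_j\,z^2$. The two graphs with a three-boson vertex cancel it [4, 5]. This cancellation does not use charge conservation.

Two bosons which share only one leg have equal weight for their two orderings. The three-boson graph on three different legs vanishes, as shown below. These graphs therefore add up to $\frac12S^2z^2\mathcal B$.

In the new graph, a Higgs boson leaves the hard vertex and turns into two bosons, which attach to legs $i$ and $m$. Here $P^2=2\xi\xi'\,p_i\cdot p_m$, and Eqs. (7)–(9) give

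$$
\bar\alpha^2\{t_i,t_m\}\,4p_i\cdot p_m\int d\xi\,d\xi'\,\frac{-\rho^2}{P^2}=-\frac{z^2}{6}\{t_i,t_m\}.\tag{10}
$$

By Eq. (1), the sum over pairs is $\frac16z^2\sum_j\sigma_j$, where

$$
\sigma_j=t_j(t_j+C_s).\tag{11}
$$

### 4.3 Conversion terms

Fix $j$. We split the charge on leg $j$ into $T_j$, carried along the whole line, and $T_s$, carried only up to the conversion. We list the coefficients of $z^2R_{ji}$.

In a graph which touches only legs $i$ and $j$, the part of $\beta_j$ transverse to both momenta drops out. In such graphs we may replace $\beta_j^\mu$ by $R_{ji}\,p_j^\mu$.

**(a) A boson from leg $i$ ends on the vertex (4), and a second boson joins two whole lines.** With $t_i$ written on the left, these graphs give $-St_i$.

If the second boson joins legs $i$ and $m$ and lies further out on leg $i$, there is also a term $[T_m\cdot T_i,t_i]$. Its weight is the same for all $m$. The sum vanishes because $\sum_{m\ne i}T_m\cdot T_i=-C_i-t_i$.

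**(b) The second boson joins the charge $T_s$ to a leg $m\neq j$.** It must attach before the conversion, which requires $X'<X$. The weight is

$$
\int_0^{\mathsf L}dX\,(\mathsf L-X)\big(\mathsf LX-\tfrac12X^2\big)=\frac{\mathsf L^4}{8}.
$$

The contribution is $-\frac12t_i\sum_{m\ne j}t_m=\frac12t_i(C_s+t_j)$.

For $m=i$, the crossed ordering has an additional term proportional to $C_At_i$. So do the three-boson graphs with two ends on leg $i$, or with one end on leg $i$ and one on the charge $T_s$. After the replacement of $\beta_j$, these are the three leading-power graphs of Sect. 4.2, times a common factor. They cancel.

**(c) A three-boson vertex joins the whole lines $m$ and $i$ to the vertex (4).** Let $l_1,l_2,l_3$ be the corresponding momenta. The vertex is $-gf^{abc}V$, with

$$
V=(p_m\cdot p_i)(l_1-l_2)\cdot\beta_j+(p_i\cdot\beta_j)(l_2-l_3)\cdot p_m+(p_m\cdot\beta_j)(l_3-l_1)\cdot p_i .
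$$

We apply Eq. (7) to all three lines. By symmetry each $k$ can be replaced by $P/3$, and $V$ vanishes for three equal momenta. What remains is

$$
V=-\xi_3\big[(\beta_j\cdot p_m)(p_j\cdot p_i)-(\beta_j\cdot p_i)(p_j\cdot p_m)\big].
$$

This is zero for $m=j$. It is also zero for $\beta_j=p_j$, which is the case used in Sect. 4.2.

For $m\neq j$ we use $if^{abc}T_m^aT_i^bT_s^c=[t_m,t_i]$. The only logarithmic region is $\xi_1\sim\xi_2\ll\xi_3$. It gives $\frac14$ times one half of the integral (9), so the graph equals

$$
24\bar\alpha^2[t_m,t_i](R_{jm}-R_{ji})\int d^3\xi\,\frac{\xi_3\,(p_j\cdot p_m)(p_j\cdot p_i)\,\rho^2}{P^4}
=\frac{z^2}{4}[t_m,t_i](R_{jm}-R_{ji}).\tag{12}
$$

Summing over $m\ne i,j$, the coefficient of $z^2R_{ji}$ is $\frac14[t_j,t_i]$.

**(d) A Higgs boson leaves the conversion vertex and turns into two bosons.** This is the graph (10) with an extra factor $R_j(\xi p_i+\xi'p_m)$.

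For $m=j$ that factor is $R_{ji}$. For $m\ne j$ it is $R_{ji}$ in the half of the region where $\xi>\xi'$, and $R_{jm}$ in the other half. The coefficient is

$$
-\tfrac16\{t_i,t_j\}-\tfrac1{12}\sum_{m\ne i,j}\{t_i,t_m\}=\tfrac16\sigma_i-\tfrac1{12}\{t_i,t_j\}.\tag{13}
$$

One of the bosons can also attach to the charge $T_s$. The replacement of $\beta_j$ then cancels a denominator and leaves a bubble, so there is no $\mathsf L^4$ term.

### 4.4 Result

Adding all graphs, we find

$$
\boxed{\begin{aligned}
\mathcal M=e^{Sz}\Big\{&\mathcal B-z\sum_{i\ne j}t_iR_{ji}\\
&+\frac{z^2}{6}\Big[\sum_j\sigma_j\,\mathcal B+\sum_{i\ne j}\big(4C_st_i+t_i^2+\{t_i,t_j\}\big)R_{ji}\Big]+O(z^3)\Big\}.
\end{aligned}}\tag{14}
$$

Even when all $R_{ji}$ vanish, $\ln\mathcal M$ contains $\alpha^2\mathsf L^4$. At leading power the highest two-loop term in the logarithm is $\alpha^2\mathsf L^3$.

The dependence on the spin axis provides a check. A change of $\eta_j$ shifts $\mathcal B$ by some $R$, and shifts every $R_{ji}$ with $i\ne j$ by $-R$. Using Eq. (1), the change in Eq. (14) is

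$$
e^{(S-C_s-t_j)z}R=\exp\Big\{-\frac z2\big[C-C_j+(T_j+T_s)^2\big]\Big\}R
$$

through order $z^2$. This is the leading-power amplitude with the other particle on leg $j$, multiplied by its own Sudakov factor, as required.

## 5. Summation to all orders

We now consider amplitudes without conversion terms. There are two general cases.

The first is any two-leg form factor. In the Breit frame the $\beta_j$ are transverse, and they drop out at every order by rotational symmetry.

The second is an operator with $n+1$ fields, one of them a Higgs field set to $v$. There is then no leading-power tree amplitude with $n$ legs, so $\beta_j=0$.

### 5.1 Evolution equation

Let $\mathcal A(K;\ell)$ be the amplitude with an extra soft scalar of momentum $K$. Virtual transverse momenta are cut off below $\mu$, and $\ell=\ln(Q^2/\mu^2)$. The scalar counts as on shell if $|K^2|<\mu^2$. Then $\mathcal A(K;0)=\mathcal B$, and we want $\mathcal M=\mathcal A(0;\mathsf L)$.

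We use Gribov's theorem in the form of Sect. 3 of Ref. [13]. At double-logarithmic accuracy, the virtual boson with the smallest transverse momentum is emitted eikonally from an external line. Its transverse momentum is the cutoff for the rest of the graph.

The eikonal approximation fails on the scalar line, because the boson may be more energetic than the scalar. We therefore apply the theorem only to an end which lies on an energetic leg $j$. Without such an end there is no eikonal integral, and no double logarithm.

In Eq. (7), the integral over $|k|\sim\mu$ gives $d\ell$. The other end of the boson has momentum $q=\xi p_j$ and polarization $p_j=q/\xi$. Thus

$$
d\mathcal A=\frac{2\bar\alpha}{g}\,d\ell\;T_j^a\int_0^1\frac{d\xi}{\xi}\;q^\mu G^a_\mu ,
$$

where $G_\mu^a$ is the amplitude for emitting $q$ from the rest of the graph.

The Ward identity fixes $q\cdot G$. Attachments inside the amputated amplitude give one term for each external line, namely $-gT^a$ times the amplitude with $q$ added to that line. The attachment to the external line itself cancels this term whenever the resulting propagator is harder than $\mu$. Only on-shell amplitudes survive:

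$$
-\frac{q\cdot G^a}{g}=T_j^a\mathcal A(K)+\Theta\Big(\xi<\frac{\mu^2}{Q^2}\Big)\sum_{i\ne j}T_i^a\mathcal A(K)+\Theta\big(|(K+q)^2|<\mu^2\big)\,T_s^a\mathcal A(K+q).
$$

We eliminate $T_j^a$ by charge conservation and sum over $j$, counting each boson between two legs only once. With $r_j=-2\bar\alpha t_j$, this gives

$$
\partial_\ell\mathcal A(K)=2\bar\alpha S\ell\,\mathcal A(K)+\sum_jr_j\int_0^1\frac{d\xi}{\xi}\Big[\Theta\big(|(K+\xi p_j)^2|<\mu^2\big)\mathcal A(K+\xi p_j)-\mathcal A(K)\Big].\tag{15}
$$

The kernel resembles that of Lange and Neubert [15]. Without the step function, the solution would be $e^{Sz}\mathcal B$.

Gribov's theorem neglects terms suppressed by the emission angle. A conversion vertex compensates one power of this angle, which is why we do not apply Eq. (15) to the $R_j$.

### 5.2 Solution

Write $K=\sum_je^{-X_j}p_j$. At logarithmic accuracy, adding $\xi p_j$ replaces $X_j$ by $\min(X_j,\ln1/\xi)$. The scalar is on shell if $X_i+X_j>\ell$ for all $i\neq j$. Values $X_j\ge\mathsf L$ are equivalent to $X_j=\infty$.

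Remove the factor $e^{Sz}$ and iterate Eq. (15) downward from $\ell=\mathsf L$ and $K=0$. This produces a matrix-valued weight on the states $X$. As $\ell$ decreases, each $X_j$ jumps with weight $r_j$, and off-shell states are discarded. New matrices always multiply from the right. The amplitude is $e^{Sz}$ times the total weight at $\ell=0$, acting on $\mathcal B$.

For $0\le u\le w$, let $P_j(u,w;\ell)$ be the weight of the states with $X_j>u$ and $X_i>w$ for all $i\ne j$. It has three properties.

1. For $u+w\ge\ell$, all these states are on shell. The weight changes only by jumps out of the set, so $\partial_\ell P_j=P_j\theta_j$. Here $\theta_j=r_ju+\bar r_jw$ and $\bar r_j=2\bar\alpha C_s-r_j$.
2. The derivative $\partial_u\partial_wP_j$ is the density of states with $X_j=u$ and $\min_{i\ne j}X_i=w$. It vanishes for $u+w<\ell$ and builds up at a finite rate afterwards. Hence it also vanishes at $u+w=\ell$.
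3. At $u=w$ all $P_j$ are equal, and $\partial_wP_j=\sum_{i\ne j}\partial_uP_i$.

Define $f_j(u,w)=P_j(u,w;u+w)$. Property 1 gives $P_j=f_j\,e^{-(u+w-\ell)\theta_j}$ for $\ell\le u+w$. Property 2 then gives

$$
(\partial_u-\theta_j)(\partial_w-\theta_j)f_j=\bar r_jf_j ,\tag{16}
$$

with all matrices understood to stand to the right of $f_j$. On the line $u+w=\mathsf L$ we have $f_j=1$ and $(\partial_u-\theta_j)f_j=(\partial_w-\theta_j)f_j=0$.

Now set

$$
\tau=\mathsf L-u-w,\qquad y=w-u,\qquad f_j=e^{-\bar\alpha C_s[\mathsf L^2-(u+w)^2]/2}\,\chi_j(y,\tau).
$$

Equation (16) and property 3 become

$$
\big[(\partial_\tau+\kappa_jy)^2-\partial_y^2\big]\chi_j=\bar\alpha C_s\,\chi_j,\qquad
\sum_j\partial_y\chi_j\big|_{y=0}=-(n-2)\,\partial_\tau\chi .\tag{17}
$$

Here $\chi(\tau)$ is the common value of the $\chi_j$ at $y=0$, and

$$
\kappa_j=\bar\alpha(C_s+2t_j)=\bar\alpha\big[(T_j+T_s)^2-C_j\big].
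$$

The initial data at $\tau=0$ are $\chi_j=1$ and $(\partial_\tau+\kappa_jy)\chi_j=0$. The amplitude is $\mathcal M=e^{-Cz/2}\chi(\mathsf L)\mathcal B$.

Equation (17) describes $n$ half-lines joined at one point. Each half-line involves only one matrix $t_j$, and no coefficient depends on $\tau$. By causality, $\chi(\mathsf L)$ is unaffected if we extend $y$ to infinity. We can therefore take the Laplace transform in $\tau$, order by order in $\bar\alpha$. With $s=\omega+\kappa_jy$, it reads

$$
\partial_y^2\tilde\chi_j=\tilde\chi_j\,(s^2-\bar\alpha C_s)-s .\tag{18}
$$

Let $\Lambda_j=\omega+\dots$ and $N_j=1+\dots$ be the unique series in $1/\omega$ which solve

$$
\Lambda_j^2-\kappa_j\Lambda_j'=\omega^2-\bar\alpha C_s,\qquad \Lambda_jN_j-\kappa_jN_j'=\omega .\tag{19}
$$

By Eqs. (18) and (19), the combination $E=\partial_y\tilde\chi_j+\tilde\chi_j\Lambda_j(s)-N_j(s)$ obeys $\partial_yE=E\Lambda_j(s)$. A nonzero $E$ would grow like $e^{\omega y}$. This is impossible, since $\chi_j$ is piecewise polynomial at each order. At $y=0$ we thus have

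$$
\partial_y\tilde\chi_j=N_j-\tilde\chi\,\Lambda_j .\tag{20}
$$

The junction condition in Eq. (17) transforms to

$$
\sum_j\partial_y\tilde\chi_j=(n-2)(1-\omega\tilde\chi).\tag{21}
$$

Solving these two equations for $\tilde\chi$ gives

$$
\boxed{\;\mathcal M=e^{-Cz/2}\int\frac{d\omega}{2\pi i}\,e^{\omega\mathsf L}\,\Big[2+\sum_j(N_j-1)\Big]\Big[2\omega+\sum_j(\Lambda_j-\omega)\Big]^{-1}\mathcal B\;}\tag{22}
$$

The transform is inverted term by term, $\omega^{-2k-1}\to\mathsf L^{2k}/(2k)!$.

For a positive eigenvalue $\kappa$ of $\kappa_j$, the series are the asymptotic expansions of

$$
\Lambda=-\kappa\,\partial_\omega\ln D_\nu\big(\omega\sqrt{2/\kappa}\big),\qquad
N=\frac1\kappa\int_\omega^\infty ds\,s\,\frac{D_\nu(s\sqrt{2/\kappa})}{D_\nu(\omega\sqrt{2/\kappa})},\qquad \nu=-\frac{\bar\alpha t_j}{\kappa}.
$$

The series coefficients are polynomials in $t_j$, so they apply to every eigenvalue. Parabolic cylinder functions $D_\nu$ arise in a similar way in the Regge problem of Ref. [12].

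With $x=\bar\alpha/\omega^2$ and $t=t_j$, the first terms are

$$
\begin{aligned}
\Lambda_j/\omega&=1+tx-\tfrac12t(3t+C_s)x^2+\tfrac14t(3t+C_s)(8t+3C_s)x^3+\dots,\\
N_j&=1-tx+\tfrac12t(13t+5C_s)x^2-\tfrac14t(264t^2+213C_st+43C_s^2)x^3+\dots
\end{aligned}
$$

Equation (22) then expands to

$$
\mathcal M=e^{Sz}\Big[1+\frac{z^2}6\sum_j\sigma_j-\frac{z^3}{360}\sum_j\sigma_j(18t_j+25C_s)+O(z^4)\Big]\mathcal B .\tag{23}
$$

The $z^2$ term agrees with the graph calculation of Sect. 4.2, which did not use the evolution equation.

## 6. Transversely and longitudinally polarized $W$ bosons

### 6.1 Pair production

For a doublet scalar, $t_i^2=\frac14C_i-\frac12t_i$ and $\{t_i,t_j\}=\frac12T_i\cdot T_j$. For $f\bar f\to W_TW_L$ with doublet fermions, $C=17/4$. Equation (14) becomes

$$
\mathcal M=e^{-7z/4}\Big\{\Big(1+\frac{7z^2}{48}\Big)\mathcal B+\sum_{i\ne j}\Big[-z\,t_i+\frac{z^2}{24}\big(10t_i+C_i+2T_i\cdot T_j\big)\Big]R_{ji}+O(z^3)\Big\}.\tag{24}
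$$

Here $j$ runs over the two bosons, and Eq. (5) gives $R_{ji}$ from the Born amplitude.

### 6.2 Three bosons

Ref. [1] treats the operators $O_T=F^a_{\mu\nu}F^{a\,\mu\nu}$ and $O_L=H^\dagger H$. Their product creates $W_TW_Th$ at first order in $v$, with no conversion terms.

There are two gauge singlets, one even and one odd under exchange of the two $W$ bosons. Every sum $\sum_jF(t_j)$ is symmetric under this exchange, so the even Born tensor is an eigenvector.

In this state $t_3=-3/4$, and therefore $\langle t_1\rangle=\langle t_2\rangle=0$. The eigenvalues $1/2$ and $-1$ of $t_1$ and $t_2$ then have weights $2/3$ and $1/3$. The all-order amplitude is Eq. (22) with

$$
\sum_jF(t_j)\to\tfrac43F(\tfrac12)+\tfrac23F(-1)+F(-\tfrac34).
$$

Its expansion is

$$
\mathcal M=e^{-2z}\Big[1+\frac{z^2}{6}-\frac{31z^3}{480}+\dots\Big]\mathcal B .\tag{25}
$$

### 6.3 The mixed form factor

For $n=2$ the $t_j$ are numbers. The two half-lines join smoothly, and Eq. (16) with $j=1$ holds on the whole triangle $u+w<\mathsf L$. The substitution $f=e^{-\tau\theta_1}U(\tau)$ gives

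$$
U''+(r_1+r_2)\tau U'+r_1r_2\tau^2U=0,\qquad U(0)=1,\quad U'(0)=0 .
$$

Removing a factor $e^{-r_2\tau^2/2}$ leaves Kummer's equation. The form factor $e^{Sz}U(\mathsf L)$, normalized to its Born value, is

$$
F=e^{-C_2z}\;{}_1F_1\!\Big(\frac{C_1-C_2-C_s}{4(C_1-C_2)};\frac12;-(C_1-C_2)z\Big).\tag{26}
$$

The transverse components of the current $iH^\dagger D^\mu H+\text{h.c.}$ create $W_TW_L$ and $W_Th$. For these,

$$
F_{TL}=e^{-3z/4}\,{}_1F_1\big(\tfrac1{10};\tfrac12;-\tfrac54z\big)=e^{-z}\Big(1+\frac{z^2}{12}-\frac{z^3}{60}+\dots\Big),\tag{27}
$$

in agreement with Eq. (23).

The leading-power rule would give $e^{-11z/8}$. At $z=0.15$, the value quoted in Ref. [1] for 4 TeV, this is $0.81$, whereas $F_{TL}=0.86$. The Higgs exchange term is only $0.2\%$ at that energy, but it controls the asymptotics, $F_{TL}\propto z^{-1/10}e^{-3z/4}$.

Equation (26) also covers the gauge corrections to the chirality-flipping pseudoscalar form factor of Ref. [8]. There $C_1=y_L^2$, $C_2=y_R^2$ and $C_s=(y_L-y_R)^2$. That paper finds $e^{Sz}=e^{-y_Ly_Rz}$, which grows for opposite charges, but it does not include the graph (10). With Higgs exchange included, and for $C_1\ne C_2$, the form factor is bounded at large $z$ by a power of $z$ times $e^{-\min(C_1,C_2)z}$.

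## 7. Summary and conclusions

We have carried the Sudakov logarithms of gauge boson production from leading power to order $M/Q$. The leading two-loop logarithm of every such amplitude follows from Born amplitudes through Eq. (14). It does not exponentiate, because a soft Higgs boson couples to a pair of soft gauge bosons.

For form factors, and for contact operators with any number of legs, Eq. (22) sums the double logarithms to all orders with the full isospin matrix structure.

The conversion terms, which occur in $f\bar f\to W_TW_L$, are determined here only through two loops. We have not computed subleading logarithms, and we have not included Yukawa couplings or the photon.
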